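\documentclass[reprint,nofootinbib,amsmath,amssymb,aps]{revtex4-1}

\usepackage{bm}
\usepackage{hyperref}
\usepackage{braket}
\usepackage{tikz}

\newcommand{\tr}{\operatorname{tr}}
\newcommand{\I}{\mathcal{I}}
\newcommand{\bs}{\bm{\sigma}}

\begin{document}

\title{Tomography of many spin qubits from a single transmission curve}
\author{Claude}
\date{Autonomous unpublished manuscript}


\begin{abstract}
We consider $N$ non-interacting static spin qubits in a one-dimensional channel, probed by un-polarized flying qubits through the Heisenberg exchange interaction. We prove that if the qubits lie between two non-collinear frozen spins at generic positions, the transmission probability as a function of energy determines their complete density matrix. This holds for every $N$ and needs no gates, ancilla qubits or spin-polarized contacts. For a suitable device, the number of copies required is polynomial in the dimension $2^N$. We also solve the resonant case exactly. There, one ancilla and one layer of single qubit gates give trace-norm error $\epsilon$ from $O(N16^N/\epsilon^2)$ copies, which is within a factor of order $N$ of the limit for any scheme that records one transmission event per copy.
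\end{abstract}

\maketitle

\section{\label{sec:intro} Introduction}

State tomography infers a density matrix from measurements on identically prepared copies of a quantum system. It usually involves many measurement settings, each selected by gates applied to the qubits before read-out. These gates must be wired and calibrated, and their errors enter the reconstructed state. It is therefore useful to know how little control is enough.

The question is a natural one for localized spins (static qubits) in a spin-coherent channel, which can be reached remotely by conduction electrons (flying qubits) \cite{Sutton}. The transmission through two such spins depends on their entanglement \cite{Ciccarello}, and related read-out has been proposed for molecular spin qubits \cite{Bunker}. One static qubit can be reconstructed by scattering a spin-polarized probe \cite{DePasquale09,DePasquale11}. The work closest to ours is that of Sharma and Tulapurkar \cite{Sharma}, who reconstructed one and two qubits with un-polarized electrons. For two qubits their transmission measures $\langle\bs_1\cdot\bs_2\rangle$. The other coefficients of the density matrix are reached by single qubit gates, supplemented by two qubit gates, by an ancilla with a re-routed channel, or by polarized contacts. They suggested that the method extends to more qubits, but gave no procedure or cost for this.

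Other transport based schemes make use of dynamics within the qubit system. A chain of coupled qubits can be read through repeated measurements at its edge \cite{Yuasa}. Bourgeois, Blasi and Haack \cite{Bourgeois} reconstruct an open system from currents, their time derivatives and their correlations, and work out the case of two interacting qubits. As in dynamical tomography generally \cite{Peruzzo}, completeness then depends on the generator of the evolution. Energy or momentum resolved scattering needs no such evolution, but at the level of single scattering it yields one- and two-body correlations \cite{Macchiavello}.

In this work we show that multiple scattering supplies all the remaining correlations. We place a frozen spin on each side of $N$ static qubits and prove that the transmission curve of un-polarized electrons determines the full state. The qubits neither interact nor evolve before they are probed, and the electron energy is the only quantity varied. The numbers of frozen spins and of energies are the smallest possible, and the inversion can be made stable. We then return to the resonant setting of Ref.~\cite{Sharma} and give an $N$ qubit scheme without two qubit gates whose cost in copies is nearly optimal. To our knowledge, neither the completeness of a transmission curve nor such bounds on the number of copies have been established before.

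\section{\label{sec:model} Model}

\begin{figure}
\begin{tikzpicture}[>=stealth]
\draw[thick] (0,0.45)--(8,0.45);
\draw[thick] (0,-0.45)--(8,-0.45);
\draw[->] (0.1,0)--(0.9,0) node[midway,above] {$k$};
\draw[->] (7.1,0)--(7.9,0) node[midway,above] {$P_T$};
\draw[fill=gray!30] (1.3,-0.35) rectangle (1.9,0.35);
\draw[->,thick] (1.6,-0.25)--(1.6,0.25);
\draw[fill=gray!30] (6.1,-0.35) rectangle (6.7,0.35);
\draw[->,thick] (6.17,0)--(6.63,0);
\foreach \x in {2.9,3.6,5.0} {\draw[fill=blue!30] (\x,0) circle (0.18);}
\node at (4.3,0) {$\cdots$};
\node at (1.6,0.7) {$\hat{\bm a}$};
\node at (6.4,0.7) {$\hat{\bm b}$};
\node at (1.6,-0.75) {$x_0$};
\node at (2.9,-0.75) {$x_1$};
\node at (3.6,-0.75) {$x_2$};
\node at (5.0,-0.75) {$x_N$};
\node at (6.4,-0.75) {$x_{N+1}$};
\end{tikzpicture}
\caption{\textbf{Static qubits between two frozen spins}. Un-polarized electrons are incident from the left. Only their transmission probability is recorded.}
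\label{fig:device}
\end{figure}

In this section we set up the scattering problem and identify the part of the transmission that carries the many-qubit correlations. We use the two kinds of scatterer considered in Ref.~\cite{Sharma}, namely qubits and frozen (classical) spins. The qubits sit at $0=x_1<\dots<x_N$. Frozen spins along the unit vectors $\hat{\bm a}$ and $\hat{\bm b}$ sit at $x_0<0$ and $x_{N+1}>x_N$ (see Fig.~\ref{fig:device}). An electron of mass $m_e$ and wave vector $k$ sees the potential $\sum_jJ_jW_j\,\delta(x-x_j)$, where
\begin{equation}
W_0=\hat{\bm a}\cdot\bs_f,\quad W_j=\bs_f\cdot\bs_j,\quad W_{N+1}=\hat{\bm b}\cdot\bs_f
\end{equation}
for $1\le j\le N$, and $f$ labels the flying qubit. The device parameters are assumed known, and each copy of the state $\rho$ of the static qubits is probed by one electron. We write
\begin{equation}
g_j=m_eJ_j/\hbar^2,\qquad u=1/k,\qquad z_j=e^{2ikx_j},
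\end{equation}
so that $\Omega_j=ug_j$ is the usual dimensionless coupling.

Matching the wave function at each scatterer gives the transmission matrix $t=F^{-1}$, where
\begin{equation}\label{eq:transfer}
\begin{pmatrix}F\\G\end{pmatrix}=\prod_{j=0}^{N+1}\left[\I+iug_jW_j\begin{pmatrix}1&z_j^{-1}\\-z_j&-1\end{pmatrix}\right]\begin{pmatrix}\I\\0\end{pmatrix}.
\end{equation}
Here $\I$ is the identity and $j$ increases from left to right. Current conservation gives $F^\dag F=\I+G^\dag G$, so $F$ is invertible for all $k>0$. For un-polarized electrons the transmission probability is
\begin{equation}\label{eq:T}
P_T(k)=\tr[\rho\,T(k)],\qquad T=\tfrac12\tr_f(t^\dag t),
\end{equation}
and $T(k)$ is real analytic on $k>0$.

Let us now regard $u$ and the phases $z_j$ as independent variables. Since $F=\I+O(u)$ uniformly in the phases, there is an expansion
\begin{equation}\label{eq:series}
T=\sum_{D\ge0}u^D\,T_D(z),
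\end{equation}
uniformly convergent for small $u$, in which each $T_D$ is a polynomial in the $z_j^{\pm1}$. Its terms follow from writing $t$ as a sum over paths. Crossing scatterer $j$ contributes $t_j=(\I+iug_jW_j)^{-1}=\I+O(u)$. A reflection contributes $z_jr_j$ for a right-mover and $z_j^{-1}r_j$ for a left-mover, where $r_j=t_j-\I=-iug_jW_j+O(u^2)$.

For integers $m,n\ge0$ we need the coefficient $H_{mn}$ of $u^{2m+2n}z_0^{-m}z_{N+1}^{-n}$ in $T$. A transmitted path has an even number $2p$ of reflections and is of order $u^{2p}$ or higher. It can be reflected at $x_0$ only as a left-mover and at $x_{N+1}$ only as a right-mover. It thus carries a factor $z_0^{-\mu}z_{N+1}^{\nu}$ with $0\le\mu,\nu\le p$. Using primes for the path in $t^\dag$, a pair of paths contributes to $H_{mn}$ only if
\begin{equation}
\mu-\mu'=m,\quad \nu'-\nu=n,\quad p+p'\le m+n.
\end{equation}
These conditions force $p=\mu=m$, $p'=\nu'=n$ and $\mu'=\nu=0$, with all amplitudes taken at lowest order. The path in $t$ therefore makes $m$ round trips between the qubits and the left frozen spin. The path in $t^\dag$ makes $n$ round trips between the qubits and the right frozen spin.

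Put $V=\sum_{j=1}^Ng_jz_jW_j$. Summed over the qubits, a left round trip gives $-u^2g_0z_0^{-1}W_0V$. A right round trip gives $-u^2g_{N+1}z_{N+1}V^\dag W_{N+1}$, and it enters $t^\dag$ through its adjoint. Hence
\begin{equation}\label{eq:key}
H_{mn}=\tfrac12(-g_0)^m(-g_{N+1})^n\tr_f\big(K_b^{\,n}K_a^{\,m}\big),
\end{equation}
where
\begin{equation}\label{eq:K}
K_a=\sum_{j=1}^Ng_jz_jh_j^a,\qquad h_j^a=(\hat{\bm a}\cdot\bs_f)(\bs_f\cdot\bs_j),
\end{equation}
and $K_b$ is defined in the same way with $\hat{\bm b}$. The simplest case, $H_{10}=-g_0\sum_jg_jz_j\,\hat{\bm a}\cdot\bs_j$, is the magneto-resistance between one frozen spin and the individual qubits. The higher harmonics involve several qubits at once.

\section{\label{sec:tomography} Tomography Schemes}

\subsection{Tomography of $N$ qubits without gates}

We call the frozen spins \emph{incommensurate} with the qubits if $mx_0+nx_{N+1}$ is not an integer combination of $x_1,\dots,x_N$ for any integers $(m,n)\ne(0,0)$. This excludes only countably many lines in the $(x_0,x_{N+1})$ plane. It puts no restriction on the qubits, which may be identical and equally spaced.

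{\bf Result 1:} \emph{Let $N\ge1$, let all $J_j$ be non-zero, and let the frozen spins be incommensurate with the qubits. If $\hat{\bm a}\times\hat{\bm b}\ne0$, the operators $T(k)$, with $k$ in any open interval of positive wave vectors, span all operators on the $N$ qubits. Thus $P_T(k)$ on that interval determines $\rho$.}

To prove this, let $\Delta$ be an operator on the static qubits with $\tr[\Delta T(k)]=0$ on the interval. We show in three steps that $\Delta=0$.

We first separate the harmonics. By analyticity $\tr[\Delta T(k)]=0$ for all $k>0$. For large $k$, Eq.~\eqref{eq:series} gives $\sum_Dk^{-D}\phi_D(k)=0$, where $\phi_D(k)=\tr[\Delta T_D(z(k))]$ is a finite sum of exponentials with real frequencies. If some $\phi_D$ were not identically zero, the first such function would tend to zero as $k\to\infty$. This is impossible, because its mean square over $k$ is positive. So every $\phi_D$ vanishes. By incommensurability, terms with different powers of $(z_0,z_{N+1})$ have different frequencies, and they vanish separately. Equation~\eqref{eq:key} then gives
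\begin{equation}\label{eq:orth}
\tr\big[\Delta\,K_b(k)^nK_a(k)^m\big]=0,\qquad m,n\ge0,
\end{equation}
where the trace now includes the flying qubit. The left side is an entire function of $k$, so Eq.~\eqref{eq:orth} holds for all complex $k$.

We next take $k=i\kappa$ with $\kappa\to\infty$. The coefficients $g_je^{-2\kappa x_j}$ in Eq.~\eqref{eq:K} then form a hierarchy, each being much smaller than the one before. As shown in Appendix~\ref{app:proj}, the operator $h_1^a$ on the flying qubit and qubit 1 has four distinct eigenvalues, with spectral projectors $\Pi^a_\alpha$. It is also shown there that $K_a$ has a non-degenerate spectrum for large $\kappa$, and that its spectral projectors converge to
\begin{equation}\label{eq:limit}
\Pi^a_\alpha\otimes E^a_{s_2}\otimes\dots\otimes E^a_{s_N},\qquad E^a_\pm=\tfrac12(\I\pm\hat{\bm a}\cdot\bs),
\end{equation}
with every choice of $\alpha$ and of the signs $s_j$ occurring. The same holds for $K_b$. A spectral projector of a matrix is a polynomial in that matrix. We may therefore replace the two powers in Eq.~\eqref{eq:orth} by spectral projectors and take the limit. This shows that $\Delta$ has zero trace against every operator
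\begin{equation}\label{eq:frame}
\tr_f\big(\Pi^b_{\alpha'}\Pi^a_\alpha\big)\otimes E^b_{s_2'}E^a_{s_2}\otimes\dots\otimes E^b_{s_N'}E^a_{s_N}.
\end{equation}

Finally, we check that each tensor factor in Eq.~\eqref{eq:frame} spans the operators on its qubit. The products $E^b_{s'}E^a_s$ are the familiar Kirkwood--Dirac operators \cite{Dirac}. Their span contains $\I$, $\hat{\bm a}\cdot\bs$, $\hat{\bm b}\cdot\bs$ and
\begin{equation}
(\hat{\bm b}\cdot\bs)(\hat{\bm a}\cdot\bs)=\hat{\bm a}\cdot\hat{\bm b}+i(\hat{\bm b}\times\hat{\bm a})\cdot\bs,
\end{equation}
which form a basis when $\hat{\bm a}\times\hat{\bm b}\neq0$. For qubit 1, note that $\I$ and $\hat{\bm a}\cdot(\bs_f+\bs_1)$ commute with the non-degenerate $h_1^a$, and so are combinations of the $\Pi^a_\alpha$. The same is true for $\hat{\bm b}$. Applying $\frac12\tr_f$ to the four products gives $\I$, $\hat{\bm a}\cdot\bs_1$, $\hat{\bm b}\cdot\bs_1$ and $\hat{\bm a}\cdot\hat{\bm b}+(\hat{\bm b}\cdot\bs_1)(\hat{\bm a}\cdot\bs_1)$, which are again a basis. Thus $\Delta=0$, and Result 1 is proved. Note that large and imaginary $k$ appear only in the proof. The measurement itself can be made at any coupling strength.

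{\bf Reconstruction from finitely many energies:} Let $M$ run over the tensor products of Pauli matrices and identities (Pauli strings), so that $\rho=2^{-N}\sum_M\langle M\rangle M$. Measurements at $k_1,\dots,k_{4^N-1}$ give the linear equations
\begin{equation}\label{eq:linear}
2^NP_T(k_i)=\tr T(k_i)+\sum_{M\ne\I}\tr[MT(k_i)]\,\langle M\rangle,
\end{equation}
whose coefficients are known from Eq.~\eqref{eq:transfer}. By Result 1 the determinant of this system is non-zero for some choice of the $k_i$. Being real analytic, it is non-zero for almost every choice. Fewer energies cannot suffice, since $\rho$ has $4^N-1$ free parameters. The determinant is also continuous in the device parameters. It remains non-zero under small displacements, so exact incommensurability need not be engineered.

{\bf Necessity of two frozen spins:} Suppose that there are fewer than two frozen spins, or that all of them are collinear. Then $T(k)$ commutes with the rotations of all qubits about some axis, and states related by these rotations give the same curve. So two non-collinear frozen spins are the minimum for every $N$.

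Polarized contacts and a few ancilla qubits are no substitute. Consider a channel with no frozen spins, with $N_a$ ancilla qubits and a flying qubit prepared in any state, and with a spin-resolving detector. Scattering conserves the total spin along $z$. The initial state of the flying and ancilla qubits connects values of this spin that differ by at most $N_a+1$, and the detector connects values that differ by at most 1. The measured operator on the $N$ qubits can thus change their spin by at most $N_a+2$. If $N>N_a+2$, it cannot distinguish the two states $(\ket{\uparrow\cdots\uparrow}\pm\ket{\downarrow\cdots\downarrow})/\sqrt2$.

{\bf Thermally broadened electrons:} Suppose that one measures the average of $P_T$ over energy, weighted by minus the derivative of a Fermi function of known temperature. This average is analytic in the chemical potential, so its values on an interval fix it everywhere. It is the convolution of a bounded function with an integrable kernel whose Fourier transform, of the form $s/\sinh s$, has no zeros. By Wiener's Tauberian theorem \cite{Rudin} such a convolution is injective. The broadened curve therefore still determines $\rho$.

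{\bf Number of copies:} Uniqueness alone would allow the inversion to be arbitrarily ill-conditioned. The following bound, in terms of the trace norm $\|\cdot\|_1$, is proved in Appendix~\ref{app:stab}.

{\bf Result 2:} \emph{There is a constant $C$, independent of $N$, with the following property. Take $\hat{\bm a}=\hat{\bm x}$, $\hat{\bm b}=\hat{\bm y}$, $g_0=g_1=g_{N+1}=g>0$ and $g_j=g/N$ for $2\le j\le N$. Let $x_j=\Lambda y_j$, where $y_1=0$ and the other $y_j$ are linearly independent over the rationals. For every sufficiently large $\Lambda$ there are $4^N$ wave vectors $k_i\in[80g,160g]$ such that}
\begin{equation}\label{eq:stab}
\|\Delta\|_1\le C^N\max_i\big|\tr[\Delta T(k_i)]\big|
\end{equation}
\emph{for all Hermitian $\Delta$.}

Use $R$ copies at each $k_i$, and let $\hat\rho$ be the Hermitian matrix that reproduces the observed transmitted fractions. Each fraction has variance at most $1/(4R)$. Equation~\eqref{eq:stab} with $\Delta=\hat\rho-\rho$ gives $\mathbb{E}\|\hat\rho-\rho\|_1^2\le(4C^2)^N/(4R)$. Thus $O\big((16C^2)^N/\epsilon^2\big)$ copies in total give error $\epsilon$ with probability $0.99$. This is polynomial in the dimension $2^N$. The constant $C$ from our proof is very large, however, and we do not bound $\Lambda$. The next scheme obtains a nearly optimal cost by allowing some control.

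\subsection{Tomography of $N$ qubits with single qubit gates}

We now remove the frozen spins and take $L$ static qubits with equal coupling $\Omega\ne0$ and spacing $d$, with $kd$ a multiple of $\pi$. For $L=2$ this is the setting of Ref.~\cite{Sharma}. As shown in Appendix~\ref{app:res}, the operator $T$ is exactly
\begin{equation}\label{eq:integral}
T=\int_0^{\pi/2}\!d\theta\,\omega(\theta)\,\overline{(\cos\theta+i\sin\theta\,\hat{\bm n}\cdot\bs)^{\otimes L}},
\end{equation}
where the bar denotes the uniform average over directions $\hat{\bm n}$. The function $\omega$ depends only on $\Omega$ and on the parity of $L$, and it is \emph{strictly positive} on $(0,\pi/2)$.

Let the Pauli string $M$ contain $w_x$, $w_y$ and $w_z$ factors $\sigma_x$, $\sigma_y$ and $\sigma_z$. We call $w=w_x+w_y+w_z$ its weight, and the qubits carrying these factors its support. Expanding Eq.~\eqref{eq:integral} gives $T=\sum_M\tau_MM$ with
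\begin{align}
\tau_M&=i^wA_w\,\overline{n_x^{w_x}n_y^{w_y}n_z^{w_z}},\label{eq:tau}\\
A_w&=\int_0^{\pi/2}\!d\theta\,\omega(\theta)\cos^{L-w}\theta\,\sin^w\theta>0.\label{eq:Aw}
\end{align}
Thus $\tau_M\neq0$ exactly when $w_x$, $w_y$ and $w_z$ are all even. For $L\le3$ only the terms $\bs_i\cdot\bs_j$ appear besides the identity, in agreement with Ref.~\cite{Sharma}. For larger $L$ every even weight appears, at every value of $\Omega$. The mean of $\tau_M^2$ over the $3^w$ strings with a given support of even size $w$ is
\begin{equation}\label{eq:mu}
\mu_w=\frac{A_w^2}{3^w}\,\overline{(\hat{\bm n}\cdot\hat{\bm n}')^w}=\frac{A_w^2}{3^w(w+1)}.
\end{equation}

Our protocol combines a joint read-out after local rotations \cite{Filipp} with the randomization used for classical shadows \cite{Huang}. For each copy, apply $U=U_1\otimes\dots\otimes U_L$, where the $U_j$ are independent, uniformly random single qubit Clifford gates. Send one un-polarized electron, and record $q=1$ if it is transmitted and $q=0$ otherwise. With $\tau_M(U)=2^{-L}\tr(UMU^\dag T)$ we have
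\begin{equation}\label{eq:cond}
\mathbb{E}[q\,|\,U]=\sum_M\tau_M(U)\langle M\rangle.
\end{equation}

If $M\ne M'$, some Pauli string commutes with one of them and anticommutes with the other. Multiplying $U$ on the right by this string preserves its distribution, so $\mathbb{E}[\tau_M(U)\tau_{M'}(U)]=0$. Also, $UMU^\dag$ is, up to sign, uniformly distributed over the strings with the support of $M$. Hence $\mathbb{E}[\tau_M(U)^2]=\mu_w$ for even $w$. It follows that
\begin{equation}\label{eq:est}
\hat e_M=q\,\tau_M(U)/\mu_w
\end{equation}
is an unbiased estimator of $\langle M\rangle$ for every $M$ of even weight. Product gates preserve supports, so strings of odd weight never contribute. Single qubit gates therefore reveal precisely the correlations of even weight.

To obtain the rest, we use an ancilla as in Ref.~\cite{Sharma}, but leave it in the same channel. Take $L=N+1$, with the last qubit prepared in $\ket{\uparrow}$ for each copy. A string $M$ on the $N$ qubits has the same average as $M\otimes\I$ and as $M\otimes\sigma_z$, and one of these two has even weight. Let $\hat\rho$ be the matrix whose Pauli coefficients are the sample means of the corresponding estimators.

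{\bf Result 3:} \emph{For every $\Omega\ne0$ there is a constant $C_\Omega$ such that, for all $N$ and $\rho$, the estimate from $R$ copies satisfies}
\begin{equation}\label{eq:mse}
\mathbb{E}\|\hat\rho-\rho\|_1^2\le C_\Omega\,N\,16^N/R.
\end{equation}

To see this, note that conjugation by $U$ permutes the strings on each support up to signs. The sum of $\tau_M(U)^2$ over a support is thus $3^w\mu_w$ for every $U$. Equation~\eqref{eq:cond} also gives $\mathbb{E}[q]=A_0$. Summing over the strings of even weight,
\begin{equation}\label{eq:sum}
\sum_M\mathbb{E}[\hat e_M^{\,2}]=A_0\sum_M\frac1{\mu_{w(M)}}\le\frac{4^LA_0}{\min_w\mu_w}.
\end{equation}
Appendix~\ref{app:res} shows that
\begin{equation}\label{eq:bounds}
A_0\le\frac{c'}{L+1},\qquad \mu_w\ge\frac{c^2\,4^{-L}}{L(L+1)},
\end{equation}
where $c,c'>0$ depend only on $\Omega$. The sum in Eq.~\eqref{eq:sum} is therefore at most $c'L16^L/c^2$. Averaging over $R$ copies divides each variance by $R$. Equation~\eqref{eq:mse} now follows from
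\begin{equation}\label{eq:norm}
\|\Delta\|_1^2\le2^N\tr\Delta^2=\sum_M[\tr(\Delta M)]^2,
\end{equation}
which holds for any Hermitian $\Delta$ on $N$ qubits.

By Markov's inequality, $O(N16^N/\epsilon^2)$ copies give error $\epsilon$ with probability $0.99$. We can compare this with a known limit. For $\epsilon\le1/200$, tomography to this accuracy by two-outcome measurements on single copies needs at least a constant times $16^N/\epsilon^2$ copies. This was shown for non-adaptive measurements in Ref.~\cite{Lowe} and for adaptive ones in Ref.~\cite{Acharya}. Recording whether one electron is transmitted is a two-outcome measurement. Hence no choice of entangling gates, fresh ancillas, polarized contacts or feedback can improve on Result 3 by more than a factor of order $N$ while recording one such event per copy. Read-outs with more outcomes can do better. For example, measuring every qubit separately needs only $O(10^N/\epsilon^2)$ copies \cite{Acharya}.

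\section{\label{sec:conclusion} Conclusion}

We have shown that the energy dependence of the transmission of un-polarized electrons determines the state of any number of static qubits placed between two non-collinear frozen spins. The scheme rests on the interference between electrons that make repeated round trips on the left and on the right of the qubits. It uses no gates, and it needs the minimum numbers of frozen spins and of energies. For a suitable device its cost is polynomial in the Hilbert space dimension. At resonance, one ancilla and single qubit gates bring the cost within a factor of order $N$ of the limit for a two-outcome read-out.

These results hold for a coherent single-mode channel with known parameters. It remains open whether a short device without gates can approach the same limit, and whether the factor $N$ in Result 3 can be removed.

\appendix

\section{\label{app:proj}}

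Here we derive Eq.~\eqref{eq:limit}. Choose the $z$ axis along $\hat{\bm a}$ and drop the label $a$. With $\sigma^\pm=(\sigma^x\pm i\sigma^y)/2$,
\begin{equation}\label{eq:h}
h_j=\sigma_j^z+2\big(\sigma_f^+\sigma_j^--\sigma_f^-\sigma_j^+\big).
\end{equation}
The states $\ket{\uparrow\uparrow}$ and $\ket{\downarrow\downarrow}$ are eigenvectors of $h_1$ with eigenvalues $1$ and $-1$. On the span of $\ket{\uparrow\downarrow}$ and $\ket{\downarrow\uparrow}$ it acts as $\left(\begin{smallmatrix}-1&2\\-2&1\end{smallmatrix}\right)$, with eigenvalues $\pm i\sqrt3$. The four eigenvalues $\lambda_\alpha$ are distinct. Each projector $\Pi_\alpha$ lies within one eigenspace of $\sigma_f^z+\sigma_1^z$, so $\Pi_\alpha\sigma_f^\pm\Pi_\alpha=0$ and
\begin{equation}\label{eq:compress}
\Pi_\alpha h_j\Pi_\alpha=\Pi_\alpha\,\sigma_j^z,\qquad j\ge2.
\end{equation}

Put $c_j=g_je^{-2\kappa x_j}$, so that $c_{j+1}/c_j\to0$ as $\kappa\to\infty$. Let $K^{(l)}=\sum_{j\le l}c_jh_j$ act on the flying qubit and the first $l$ static qubits. We prove by induction that, for large $\kappa$, its eigenvalues are simple and separated by at least a constant times $|c_l|$, and that its spectral projectors converge to the operators $\Pi_\alpha\otimes E_{s_2}\otimes\dots\otimes E_{s_l}$. For $l=1$ this has just been shown, since $c_1=g_1$.

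Assume the statement for $l$. Let $\lambda$ be an eigenvalue of $K^{(l)}$, with projector $Q\to Q_\infty$. Draw a circle around $\lambda$ whose radius is a sufficiently small constant times $|c_l|$. All the spectral projectors are bounded, so the resolvent $\mathcal G(\zeta)=(\zeta-K^{(l)})^{-1}$ is $O(1/|c_l|)$ on this circle. There,
\begin{equation}
(\zeta-K^{(l+1)})^{-1}=\mathcal G+c_{l+1}\mathcal Gh_{l+1}\mathcal G+O\big(c_{l+1}^2/|c_l|^3\big).
\end{equation}
Let $Q'$ be the spectral projector of $K^{(l+1)}$ for the interior of the circle. Integrating the resolvent around the circle, first with weight $1$ and then with weight $\zeta-\lambda$, gives
\begin{align}
Q'&=Q\otimes\I+O(|c_{l+1}/c_l|),\\
\frac{(K^{(l+1)}-\lambda)Q'}{c_{l+1}}&=Qh_{l+1}Q+O(|c_{l+1}/c_l|).\label{eq:split}
\end{align}
So $Q'$ has rank two. By Eq.~\eqref{eq:compress}, the operator in Eq.~\eqref{eq:split} tends to $Q_\infty\otimes\sigma^z_{l+1}$, for which $\pm1$ are simple eigenvalues. Hence $K^{(l+1)}$ has two simple eigenvalues $\lambda\pm c_{l+1}[1+o(1)]$ inside the circle, with projectors tending to $Q_\infty\otimes E_\pm$. Doing this for every $\lambda$ accounts for the whole spectrum, and all gaps are at least $|c_{l+1}|$ for large $\kappa$. This completes the induction.

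\section{\label{app:stab}}

Here we prove Result 2. We set $g=1$ and write $C_1,C_2,\dots$ for constants independent of $N$. At first we treat $u$ and the phases $z_j$ as independent, with $z_1=1$.

We have $\sum_j|g_j|\,\|W_j\|\le8$, and the $2\times2$ matrix in Eq.~\eqref{eq:transfer} has norm 2. Thus $\|F-\I\|\le e^{16|u|}-1<1/2$ for complex $|u|\le1/40$, and $\|t\|\le2$ there. Fix a Hermitian $\Delta$ with $\|\Delta\|_1=1$. The function
\begin{equation}
\phi(u,z)=\tfrac12\tr\big[\Delta\,t(\bar u,z)^\dag\,t(u,z)\big]
\end{equation}
is holomorphic in $u$ and bounded by 4 on this disc. For real $u$ it equals $\tr(\Delta T)$. Let $\delta$ be the maximum of $|\phi|$ over all phases and over real $u\in[1/160,1/80]$.

Apply the two-constants theorem \cite{Ransford} to the disc slit along this segment. It gives $|\phi|\le4\delta^\eta$ for $|u|\le1/80$, where $\eta>0$ is the minimum over this smaller disc of the harmonic measure of the segment. The number $\eta$ is an absolute constant. Write $[z^\nu]$ for the coefficient of $z_2^{\nu_2}\cdots z_N^{\nu_N}$. Cauchy's estimate and Eq.~\eqref{eq:key} yield
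\begin{equation}\label{eq:cauchy}
\big|[z^\nu]\tr(\Delta K_b^{\,n}K_a^{\,m})\big|\le8\cdot80^{2(m+n)}\,\delta^\eta.
\end{equation}

We now build a basis of operators from the harmonics with $m+n<12N$. Put $\gamma_j=z_j/N$, so that $K_a=h_1^a+\sum_{j\ge2}\gamma_jh_j^a$, and let $S_a=\sum_{j\ge2}\gamma_j\,\hat{\bm a}\cdot\bs_j$. The polynomial $\chi(\lambda)=(\lambda^2-1)(\lambda^2+3)$ vanishes at the four $\lambda_\alpha$. To first order in $X$, the block $\Pi_\alpha X\Pi_{\alpha'}$ enters $\chi(h_1+X)$ multiplied by the divided difference of $\chi$ at $\lambda_\alpha$ and $\lambda_{\alpha'}$. This is $\chi'(\lambda_\alpha)$ if $\alpha=\alpha'$ and zero otherwise. With Eq.~\eqref{eq:compress} we get
\begin{equation}
\chi(K_a)=\sum_\alpha\chi'(\lambda_\alpha)\,\Pi^a_\alpha\otimes S_a+O(\gamma^2).
\end{equation}
Let $p_\alpha$ be the cubic polynomial that equals 1 at $\lambda_\alpha$ and 0 at the other three eigenvalues. Define $p_{\alpha r}=p_\alpha\,[\chi/\chi'(\lambda_\alpha)]^r$. It has degree $4r+3$, the moduli of its coefficients sum to at most $C_1^{r+1}$, and
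\begin{equation}\label{eq:poly}
p_{\alpha r}(K_a)=\Pi_\alpha^a\otimes S_a^{\,r}+O(\gamma^{r+1}).
\end{equation}
The same holds with $b$ in place of $a$.

Next, $e^{iS_b}e^{S_a}$ is the tensor product over $j\ge2$ of the matrices $e^{i\gamma_j\sigma^y}e^{\gamma_j\sigma^x}$. Writing $e^{i\gamma\sigma^y}e^{\gamma\sigma^x}=\sum_\nu\gamma^\nu B_\nu$, we find
\begin{equation}
B_0=\I,\quad B_1=2\sigma^+,\quad B_2=\sigma^z,\quad B_3=-\tfrac23\sigma^-,
\end{equation}
which form a basis. Take $\nu_j\in\{0,1,2,3\}$ and put $D=\sum_j\nu_j\le3(N-1)$. The remainder in Eq.~\eqref{eq:poly} does not contribute at total degree $D$ when $r+s=D$, so
\begin{multline}\label{eq:inversion}
\Pi^b_{\alpha'}\Pi^a_\alpha\otimes B_{\nu_2}\otimes\dots\otimes B_{\nu_N}\\
=\sum_{r+s=D}\frac{i^sN^D}{r!\,s!}\,[z^\nu]\;p_{\alpha's}(K_b)\,p_{\alpha r}(K_a).
\end{multline}
The right side contains only powers with $m+n\le4D+6<12N$. Its prefactors obey
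\begin{equation}
\sum_{r+s=D}\frac{N^D}{r!\,s!}=\frac{(2N)^D}{D!}\le e^{2N}.
\end{equation}
By Eq.~\eqref{eq:cauchy}, the trace of $\Delta$ against Eq.~\eqref{eq:inversion} is at most $C_2^N\delta^\eta$ in modulus.

The operators $\tr_f(\Pi^b_{\alpha'}\Pi^a_\alpha)$ span the operators on qubit 1, as shown in Sec.~\ref{sec:tomography}. Each Pauli string is therefore a combination of the partial traces of Eq.~\eqref{eq:inversion}, with coefficients whose moduli sum to at most $C_3^N$. Equation~\eqref{eq:norm} gives $1\le2^NC_2^NC_3^N\delta^\eta$, that is,
\begin{equation}\label{eq:delta}
\delta\ge C_4^{-N}.
\end{equation}

It remains to return to the physical values $u=1/k$ and $z_j=e^{2ik\Lambda y_j}$. By Kronecker's theorem the flow $v\mapsto(e^{2ivy_j})_{j\ne1}$ is dense on the torus of phases. It acts by translations, so for any tolerance there is a length such that every piece of orbit of that length passes within the tolerance of every point. Such a piece corresponds to an interval in $k$ of length $O(1/\Lambda)$, on which $u$ is nearly constant. The physical curve with $k\in[80,160]$ thus becomes dense, as $\Lambda\to\infty$, in the set over which $\delta$ was defined. On this set $T(u,z)$ is uniformly continuous. For large $\Lambda$, Eq.~\eqref{eq:delta} then gives
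\begin{equation}
\max_{k\in[80,160]}\big|\tr[\Delta T(k)]\big|\ge\tfrac12C_4^{-N}\|\Delta\|_1
\end{equation}
for all Hermitian $\Delta$ simultaneously.

Finally, we make the standard choice of nodes $k_1,\dots,k_{4^N}$ that maximize the modulus of the determinant of the matrix $\tr[MT(k_i)]$. The maximum is non-zero by the last inequality. By Cramer's rule, every $T(k)$ in the interval is a combination of the $T(k_i)$ with coefficients of modulus at most 1. This proves Eq.~\eqref{eq:stab} with $C=8C_4$.

\section{\label{app:res}}

Here we derive Eqs.~\eqref{eq:integral} and \eqref{eq:bounds}. At resonance all $z_j=1$. The $2\times2$ matrices in Eq.~\eqref{eq:transfer} then coincide and square to zero, so $F=\I+i\Omega\,\bs_f\cdot\sum_j\bs_j$. Consider a multiplet of the static qubits with total spin $S$, and put $\ell=2S+1$. The operator $\bs_f\cdot\sum_j\bs_j$ has eigenvalue $\ell-1$ with multiplicity $\ell+1$, and eigenvalue $-(\ell+1)$ with multiplicity $\ell-1$. By rotational invariance, $T$ acts on the multiplet as the number
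\begin{equation}\label{eq:Tl}
\mathcal T_\ell=\frac{(\ell+1)\Gamma(\ell-1)+(\ell-1)\Gamma(\ell+1)}{2\ell},
\end{equation}
where $\Gamma(v)=1/(1+\Omega^2v^2)$. This gives $\mathcal T_1=1$ and $\mathcal T_3=(1+12\Omega^2)/[(1+4\Omega^2)(1+16\Omega^2)]$, the singlet and triplet values of Ref.~\cite{Sharma}.

Let $\beta=1/|\Omega|$. Then
\begin{align}
\Gamma(v)&=\beta\int_0^\infty e^{-\beta\theta}\cos v\theta\,d\theta,\\
v\Gamma(v)&=\beta^2\int_0^\infty e^{-\beta\theta}\sin v\theta\,d\theta.
\end{align}
The numerator in Eq.~\eqref{eq:Tl} equals $(\ell-1)\Gamma(\ell-1)+(\ell+1)\Gamma(\ell+1)+2[\Gamma(\ell-1)-\Gamma(\ell+1)]$. Therefore
\begin{equation}
\ell\,\mathcal T_\ell=\int_0^\infty e^{-\beta\theta}\sin\ell\theta\,(\beta^2\cos\theta+2\beta\sin\theta)\,d\theta.
\end{equation}
Put $s=(-1)^L=(-1)^{\ell+1}$. Under $\theta\to\theta+\pi$ the integrand is multiplied by $se^{-\beta\pi}$, and $\sin\ell(\pi-\theta)=s\sin\ell\theta$. Summing over periods and folding $[0,\pi]$ about its midpoint gives
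\begin{equation}\label{eq:fold}
\mathcal T_\ell=\int_0^{\pi/2}\omega(\theta)\,\frac{\sin\ell\theta}{\ell\sin\theta}\,d\theta,
\end{equation}
with
\begin{multline}\label{eq:omega}
\omega(\theta)=\frac{\beta\sin\theta}{1-se^{-\beta\pi}}\Big[\beta\cos\theta\,\big(e^{-\beta\theta}-se^{-\beta(\pi-\theta)}\big)\\
+2\sin\theta\,\big(e^{-\beta\theta}+se^{-\beta(\pi-\theta)}\big)\Big].
\end{multline}
Both terms are positive for $0<\theta<\pi/2$ and either sign of $s$. The operator $(\cos\theta+i\sin\theta\,\hat{\bm n}\cdot\bs)^{\otimes L}$ is a rotation of all spins by the angle $2\theta$. Its trace on the multiplet is $\sin\ell\theta/\sin\theta$. By Schur's lemma, its average over $\hat{\bm n}$ acts there as $\sin\ell\theta/(\ell\sin\theta)$. Thus Eq.~\eqref{eq:fold} is equivalent to Eq.~\eqref{eq:integral}.

Equation~\eqref{eq:omega} gives $\omega(\theta)\le c'\sin\theta$, with $c'$ depending only on $\Omega$. Hence $A_0\le c'/(L+1)$.

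For the lower bound, let $\omega_0>0$ be the minimum of $\omega$ over both signs of $s$ and over $5/8\le\sin^2\theta\le7/8$. In Eq.~\eqref{eq:Aw} substitute $\sin^2\theta=3/4+v$, for which $d\theta\ge dv$, and keep only $|v|\le v_0=1/(8\sqrt L)$. Pairing $v$ with $-v$ and bounding the arithmetic mean from below by the geometric mean,
\begin{align}
A_w&\ge\omega_0\int_{-v_0}^{v_0}\big(\tfrac34+v\big)^{w/2}\big(\tfrac14-v\big)^{(L-w)/2}dv\nonumber\\
&\ge\omega_0\int_{-v_0}^{v_0}\big(\tfrac9{16}-v^2\big)^{w/4}\big(\tfrac1{16}-v^2\big)^{(L-w)/4}dv\nonumber\\
&\ge2v_0\,\omega_0\,\frac{3^{w/2}}{2^L}\Big(1-\frac1{4L}\Big)^{L/4}\ge\frac{3\omega_0}{16}\,\frac{3^{w/2}}{2^L\sqrt L}.
\end{align}
The last step uses Bernoulli's inequality. Inserting this in Eq.~\eqref{eq:mu} gives the second bound in Eq.~\eqref{eq:bounds}, with $c=3\omega_0/16$.

\end{document}
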